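\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lin}{\mathit{Lin}}
\newcommand{\Msg}{\mathit{Msg}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\lin}{\mathsf{lin}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\past}{{\downarrow}}
\newcommand{\snd}[1]{{!}#1\,}
\newcommand{\rcv}[1]{{?}#1\,}

\title{Zielonka's Theorem for Unbounded FIFO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the distribution problem for message-passing systems: a property is
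specified by a finite automaton that sees all events in sequence, and it has to
be checked by finite-state processes that can only attach information to the
messages of the system. Zielonka's theorem and its variants give deterministic
solutions for synchronous communication and for bounded channels. With unbounded
channels, their main tool, deterministic gossip, is known not to exist. We prove
that the theorem holds nevertheless. For every regular or $\omega$-regular
specification, a deterministic communicating finite-state machine computes the
correct verdict on every execution whose verdict does not depend on the
interleaving. The FIFO channels are unbounded and may lose messages. We also
locate a limit of the theorem: if the sequential specification may store its own
data in the channels, deterministic distribution is always possible for two
processes, but not for three.
\end{abstract}

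\section{Introduction}

An execution of a distributed system is a partial order of events
\cite{Lamport78}, but its correctness is most easily specified by an observer who
sees the events one after the other. Zielonka's theorem \cite{Zielonka87}
reconciles the two views for synchronous communication. If a finite automaton
gives the same verdict on all interleavings of each execution, then it can be
replaced with deterministic finite-state processes, each of which knows only its
causal past. The theorem has been extended to infinite executions \cite{DM94} and
to FIFO channels of \emph{bounded} capacity \cite{MNS00,HMNST05,Kuske03}.

The classical constructions rest on \emph{gossiping}: using bounded time-stamps,
processes that communicate find out who has the more recent information on each
of the others \cite{CMZ93,MS97}. Bollig, Fortin, and Gastin \cite{BFG-gossip}
asked whether this tool survives when channels are unbounded. They gave a
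non-deterministic gossip protocol and proved that, from three processes on, no
deterministic one exists. Their techniques led to translations of first-order
logic \cite{BFG18} and of a class of high-level message sequence charts
\cite{BFG25} into communicating finite-state machines (CFMs). These machines, like
the earlier ones of \cite{BL06,GKM06}, are non-deterministic. They guess
information about the future and so cannot be run alongside a system. To our
knowledge, all deterministic distribution theorems for CFMs require a bound on the
channels (see also the discussion in \cite{BFG25}). This leaves the question that
gossiping was designed to answer:
\begin{center}
\parbox{0.78\textwidth}{\it Can every finite-state specification that does not
depend on the interleaving be checked by deterministic finite-state processes,
when the FIFO channels are unbounded?}
\end{center}

Our main result (Theorem~\ref{thm:main}) is a positive answer. The protocol sends
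no messages of its own and never delays the system. As in Zielonka's theorem, the
verdict is read from the tuple of local states. Moreover,
\begin{itemize}
\item the specification need not be independent of the interleaving on all
executions: the protocol is correct on each execution on which it is;
\item executions may be infinite, and specifications $\omega$-regular;
\item messages may be lost or remain in transit, and channel contents never have
to be inspected.
\end{itemize}
Zielonka's original theorem and its versions for bounded channels are special
cases.

Since gossip is not available, the proof takes another route. We define a logical
clock that can be advanced by only one designated channel at a time. The clock
cuts an execution into slices, each of which does without one channel, and it can
be maintained modulo a constant. An induction on the set of channels then
evaluates the specification on one particular interleaving. The argument is short
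and, for finite executions, uses no earlier result.

We complement the theorem in two ways. First, gossip is exactly what is missing if
every event has to know the verdict on its own past (Corollary~\ref{cor:online}).
Second, one may allow the sequential specification to write to and read from the
channels. We show that deterministic distribution is then always possible for two
processes and fails for three (Theorem~\ref{thm:queue}).

\paragraph{Related Work.}
For synchronous communication, the construction of \cite{GGMW10} is much smaller
than ours. Alternative constructions use dynamic logic \cite{AGKW24} or exploit
tree-like architectures \cite{LMP26}. Non-determinism is known to be necessary for
existentially bounded languages \cite{GKM07}. This does not conflict with our
result, as the automaton there describes only some of the interleavings. For
finite executions without unmatched messages, a \emph{non-deterministic} version
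of our theorem can be derived from \cite{BFG18}, by guessing a run on a
first-order definable interleaving.

Some of our ingredients are classical. The clock is a variant of Lamport's
\cite{Lamport78}. Flushing a FIFO channel by a distinguished message is the idea
behind the markers of Chandy and Lamport \cite{CL85}, and counting modulo a
constant is familiar from sliding-window protocols. Strong connectivity of the
communication graph was used to bound channels in \cite{AY99,MP99}. Our
counterexample combines a grid encoding in the style of \cite{BL06} with the race
used for two-process consensus \cite{Herlihy91}.

\paragraph{Outline.}
Section~\ref{sec:prel} introduces the model, and Section~\ref{sec:problem} states
the distribution problem. The clock is studied in Section~\ref{sec:slices}. In
Section~\ref{sec:cfm}, we build the protocol and prove the main theorem.
Section~\ref{sec:queue} deals with specifications that have access to the
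channels, and Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prel}

\paragraph{Message Sequence Charts.}
A \emph{network} $N=(P,G)$ consists of a nonempty finite set $P$ of processes and
a set $G$ of \emph{channels}, which are pairs $(p,q)$ of distinct processes.
Unless a network is specified, $G$ contains all such pairs, and $n=|P|$. Let
$\Sigma$ be a finite set of labels. An \emph{action} consists of a process $p$, a
label, and a kind: local, send on a channel $(p,q)$ (written ${!}q$), or receive
on a channel $(q,p)$ (written ${?}q$). The set of actions is denoted by $\Gamma$.

A \emph{message sequence chart (MSC)} $M$ over $N$ and $\Sigma$ is a set $E$ of
\emph{events}, each carrying an action, together with two sets of \emph{edges},
$\to$ and $\lhd$, subject to the following conditions.
\begin{itemize}
\item The set $E_p$ of events of process $p$ forms a finite (possibly empty) or
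infinite sequence, and $\to$ connects consecutive events of these sequences.
\item If $e\lhd f$, then $e$ is a send and $f$ is a receive on the same channel.
We call $(e,f)$ a \emph{message}. Every receive belongs to exactly one message,
and every send to at most one.
\item If $e\lhd f$ and $e'\lhd f'$ use the same channel, then $e\to^+e'$ iff
$f\to^+f'$ (FIFO).
\item The edges form no cycle. With ${\le}=({\to}\cup{\lhd})^*$, the \emph{past}
$\past f=\{e\mid e\le f\}$ of every event $f$ is finite.
\end{itemize}
An unmatched send stands for a message that is lost or still in transit. We call
$M$ \emph{complete} if it is finite and has no unmatched send. This is the setting
of \cite{BFG-gossip}. Every downward-closed set of events, such as $\past f$, is
again an MSC.

A \emph{linearization} of $M$ is a finite or infinite sequence that lists every
event once and respects all edges. We let
$\Lin(M)\subseteq\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$ be the nonempty set of
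action sequences of linearizations of $M$.

\paragraph{Restrictions.}
Let $N'=(P',G')$ be a subnetwork of $N$. Let $X$ be a set of events of processes
from $P'$ that meets each $E_p$ in an interval, and suppose that all messages with
both ends in $X$ use channels from $G'$. The \emph{restriction} of $M$ to $X$ and
$N'$ is the following MSC over $N'$. It keeps the events of $X$, their labels, and
the edges between them. A send remains a send iff its channel is in $G'$. A
receive remains a receive iff the matching send is in $X$. All other events become
local.

\paragraph{Protocols and Communicating Finite-State Machines.}
A \emph{protocol} has a finite set $\Msg$ of message contents and, for each
process $p$, a finite set $S_p$ of states, an initial state, and a total
transition function. Given the current state and an action of $p$, this function
returns the next state. For a send, it also returns an element of $\Msg$. For a
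receive, it takes the element returned at the matching send as a further argument.
By induction along $\le$, a protocol has exactly one \emph{run} on each MSC.

If $E_p$ is finite, the \emph{limit} of $p$ in the run is its last state (the
initial one if $E_p=\emptyset$). Otherwise, it is the set of states that $p$ visits
infinitely often. A \emph{deterministic CFM} is a protocol with a set
$\mathit{Acc}\subseteq\prod_{p}(S_p\uplus 2^{S_p})$. It accepts an MSC if the tuple
of limits is in $\mathit{Acc}$. On finite MSCs, this is the usual notion
\cite{HMNST05,BFG-gossip}, up to adding a sink state. On infinite MSCs, it is
Muller acceptance with termination detection \cite{Kuske03,BK08}.

General \emph{CFMs} \cite{BZ83} have transition relations instead of functions and
accept if some run does. We use them on complete MSCs only. Their languages are
closed under intersection and under projection of labels.

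\section{The Distribution Problem}\label{sec:problem}

A \emph{specification} is a set $L\subseteq\Gamma^\infty$ such that
$L\cap\Gamma^*$ is regular and $L\cap\Gamma^\omega$ is $\omega$-regular. Given $L$,
we want a deterministic CFM with the following property:
\begin{center}
\fbox{\parbox{0.8\textwidth}{\it It accepts every MSC $M$ with
$\Lin(M)\subseteq L$, and it rejects every MSC $M$ with
$\Lin(M)\cap L=\emptyset$.}}
\end{center}
So, on any class of MSCs on which the verdict of $L$ is independent of the
linearization, the CFM has to agree with $L$. The class itself may be arbitrary.

\begin{example}
Suppose that a system runs some mutual-exclusion algorithm, possibly with
unbounded counters and unbounded channels. Its critical events are then totally
ordered by $\le$. Let $L$ say that the sequence of their labels belongs to a given
regular language. It may say, for instance, that every read of a shared variable
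returns the value last written. On each execution of the system, all
linearizations get the same verdict.

A first attempt at a protocol is to attach the current state of an automaton for
$L$ to each message. But a receiver must then decide whether the incoming state is
more recent than its own, which is an instance of the gossip problem.
\end{example}

We will not try to keep any process up to date. Instead, we choose a convenient
linearization, evaluate it piece by piece, and multiply the pieces once they are
known to be finished. To do so, we use a morphism $h\colon\Gamma^*\to H$ into a
finite monoid and relabel each event with the image of its action. Thus, in
Sections~\ref{sec:slices} to~\ref{sec:infinite}, \emph{labels are elements of
$H$}, and the task is to compute their product along some linearization.

\section{Slicing an MSC}\label{sec:slices}

In this section, $N=(P,G)$ is a strongly connected network with $|P|\ge2$. Fix a
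closed walk that traverses every channel. Its length $\ell$ can be chosen to be at
most $|P|\cdot|G|$. Repeating the walk in both directions, we obtain
$\ell$-periodic sequences of processes $p_t$ and channels
\[ c_t=(p_{t-1},p_t)\qquad(t\in\mathbb Z). \]
Any $\ell$ consecutive indices $t$ yield every channel as some $c_t$ and every
process as some $p_t$.

\subsection{Levels and Ticks}

Let $M$ be an MSC over $N$. We define the \emph{level} $\lev(f)\in\mathbb N$ of an
event by induction along $\le$. Let $\lev^-(f)$ be the level of the
$\to$-predecessor of $f$, or $0$ if there is none. If $f$ is not a receive, then
$\lev(f)=\lev^-(f)$. If $e\lhd f$ is a message on channel $c$ and $u=\lev(e)$, then
\begin{equation}\label{eq:level}
\lev(f)=\begin{cases}
\max(\lev^-(f),\,u+1)&\text{if } c=c_{u+1}\\
\max(\lev^-(f),\,u)&\text{otherwise.}
\end{cases}
\end{equation}
Levels never decrease along edges, and no message on $c_{t+1}$ has both ends at
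level $t$. Hence, for all $t\in\mathbb Z$, we can define the \emph{slice} $M_t$ as
the restriction of $M$ to the events of level $t$ and to the smaller network
\[ N_t=(P,\;G\setminus\{c_{t+1}\}). \]
Slices with a negative index are empty. If all slices are finite, then
concatenating linearizations of $M_0,M_1,\ldots$ gives a linearization of $M$.

\begin{example}
In Figure~\ref{fig:levels}, we have $c_1=(p,q)$, $c_2=(q,p)$, and $\ell=2$. The
slice $M_0$ consists of $e_1,e_2,e_3,f_1$, and its only message is $f_1\lhd e_3$.
In the slice $M_1$, the events $f_2,f_3,f_4$ are all local.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,semithick,
  ev/.style={circle,draw,fill=white,inner sep=0,minimum size=6pt},
  tk/.style={circle,draw,fill=black,inner sep=0,minimum size=6pt}]
\draw[->] (0,1.4) node[left]{$p$} -- (10,1.4);
\draw[->] (0,0) node[left]{$q$} -- (10,0);
\node[ev,label=above:{$e_1{:}0$}] (e1) at (0.6,1.4) {};
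\node[ev,label=above:{$e_2{:}0$}] (e2) at (1.8,1.4) {};
\node[ev,label=above:{$e_3{:}0$}] (e3) at (3.2,1.4) {};
\node[tk,label=above:{$e_4{:}2$}] (e4) at (6.2,1.4) {};
\node[ev,label=above:{$e_5{:}2$}] (e5) at (7.7,1.4) {};
\node[ev,label=below:{$f_1{:}0$}] (f1) at (0.6,0) {};
\node[tk,label=below:{$f_2{:}1$}] (f2) at (2.3,0) {};
\node[ev,label=below:{$f_3{:}1$}] (f3) at (3.7,0) {};
\node[ev,label=below:{$f_4{:}1$}] (f4) at (5.3,0) {};
\node[tk,label=below:{$f_5{:}3$}] (f5) at (9,0) {};
\draw[->] (e1)--(f2); \draw[->] (e2)--(f4); \draw[->] (e5)--(f5);
\draw[->] (f1)--(e3); \draw[->] (f3)--(e4);
\end{tikzpicture}
\caption{An MSC with its levels. The ticks are filled.}\label{fig:levels}
\end{figure}

Each level is entered through a unique event.

\begin{lemma}\label{lem:tick}
Let $t\ge1$, and suppose that some event has level at least $t$. There is an event
$\tau_t$, called a \emph{tick}, such that $\lev(f)\ge t$ iff $\tau_t\le f$. It is a
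receive on $c_t$, its level is $t$, and the matching send has level $t-1$.

Moreover, if $e\lhd f$ is a message on channel $c$ and $u=\lev(e)$, then $f$ is a
tick iff $c=c_{u+1}$ and $\lev^-(f)\le u$. In that case, $f=\tau_{u+1}$.
\end{lemma}

\begin{proof}
Let $f$ be minimal among the events of level at least $t$. Its direct predecessors
have smaller levels. By~\eqref{eq:level}, $f$ is a receive on $c_t$, it has level
$t$, and its send has level $t-1$. All such minimal events lie on $p_t$, so there is
only one, which we call $\tau_t$. As pasts are finite, every event of level at
least $t$ is above it. The converse holds because levels never decrease.

In particular, a tick satisfies the two conditions of the last statement.
Conversely, if they hold, then $f$ has level $u+1$ and its direct predecessors have
level at most $u$. So $f=\tau_{u+1}$.
\end{proof}

\subsection{Bounded Drift}

A channel may hold any number of messages. However, a message that is delivered is
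never many levels old.

\begin{lemma}\label{lem:drift}
The following hold:
\begin{enumerate}
\item For every message $e\lhd f$, we have $-\ell\le\lev(e)-\lev^-(f)<\ell$.
\item Suppose that the levels are bounded. Let $v_p$ be the largest level on
process $p$ (or $0$ if $E_p=\emptyset$), and let $T=\max_p v_p$. Then
$T-\ell<v_p\le T$ for all $p$.
\item If the levels are unbounded, then every process has infinitely many ticks,
and every slice is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., let $c$ be the channel of the message, $u=\lev(e)$, and $v=\lev^-(f)$. The
inequality $u-v<\ell$ is trivial if $u<\ell$. Otherwise, choose $t$ with
$u-\ell<t\le u$ such that $p_t$ is the process of $f$. Then $\tau_t\le e<f$. So
$\tau_t$ precedes $f$ on that process, and $v\ge t>u-\ell$.

Next, suppose that $v\ge u+\ell+1$. Choose $t$ with $u+2\le t\le u+\ell+1$ and
$c_t=c$. Since $t\le v$, the tick $\tau_t$ exists and precedes $f$. Both are
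receives on $c$. By FIFO, the send of $\tau_t$ precedes $e$. But this send has level
$t-1>u$, a contradiction.

Statement 2.\ is trivial if $T<\ell$. Otherwise, every process has a tick $\tau_t$
with $T-\ell<t\le T$. For 3., all ticks exist, so every process has ticks of
arbitrarily high level. Its events of a given level precede one of them.
\end{proof}

\section{Constructing the Deterministic CFM}\label{sec:cfm}

\subsection{The Protocol}\label{sec:finite}

An \emph{accumulator} is a deterministic finite automaton $\W$ over the alphabet
$H$, with a map $\val$ from its states to $H$, such that the state reached on a
finite word is mapped to the product of that word. For finite MSCs, one can take
the monoid $H$ itself. A larger accumulator will be used in
Section~\ref{sec:infinite}.

\begin{proposition}\label{prop:finite}
Fix an accumulator $\W$. For every network $N$, there are a protocol $\D_N$ and a
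map $\out_N\colon\prod_pS_p\to H$ with the following property. Every finite MSC $M$
over $N$ and $H$ has a linearization $\lin_N(M)$, independent of the labels, such
that $\out_N$ maps the last states of the run on $M$ to the product of the labels
along $\lin_N(M)$.

For $\W=H$ and $n$ processes, $|H|^{2^{O(n^2\log n)}}$ states and message contents
suffice.
\end{proposition}

\begin{proof}
We proceed by induction on $|P|+|G|$, where $N=(P,G)$.

\medskip\noindent\textbf{Case 1: $|P|=1$.}
The only process runs $\W$ on its labels, and $\out_N=\val$.

\medskip\noindent\textbf{Case 2: $N$ is not strongly connected.}
Write $P=P'\uplus P''$ with both parts nonempty and no channel from $P''$ to $P'$.
Let $N'$ and $N''$ be the induced networks, and let $M'$ and $M''$ be the
corresponding restrictions of $M$. The processes in $P'$ run $\D_{N'}$ on $M'$, and
those in $P''$ run $\D_{N''}$ on $M''$. Messages from $P'$ to $P''$ carry a dummy
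content, and both of their ends are treated as local events. We let
$\lin_N(M)=\lin_{N'}(M')\,\lin_{N''}(M'')$, and $\out_N$ multiplies the two outputs
in this order.

\medskip\noindent\textbf{Case 3: $N$ is strongly connected and $|P|\ge2$.}
We use the notation of Section~\ref{sec:slices} and set
\[ \lin_N(M)=\lin_{N_0}(M_0)\,\lin_{N_1}(M_1)\cdots \]
The protocol runs a fresh copy of $\D_{N_t}$ on each slice $M_t$. Note that
$\D_{N_t}$ depends only on $t\bmod\ell$. The description of $\D_N$ below is valid
for infinite MSCs as well.

If $p$ has finitely many events of level $t$, let $d_p^t$ be its last state in the
run of $\D_{N_t}$ on $M_t$. If $M_t$ is finite, let
$y_t=\out_{N_t}((d_p^t)_{p\in P})$. By induction, $y_t$ is the product along
$\lin_{N_t}(M_t)$. For $t<0$, the states $d_p^t$ are initial, and $y_t=1$.

\smallskip\noindent\emph{Records.}
The results of finished slices are collected along the ticks. If $t\le0$ or
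$\tau_t$ exists, define the \emph{report}
\[ \rho_t=(d_{p_t}^{\,t-\ell},\ldots,d_{p_t}^{\,t-1}). \]
If $t=0$ or $\tau_t$ exists, define the \emph{record}
\[ R_t=(z_t,\rho_{t-\ell+1},\ldots,\rho_t), \]
where $z_t$ is the state of $\W$ after reading the $t$ letters
$y_{1-\ell},\ldots,y_{t-\ell}$.

To see that this is well defined, consider $t\ge1$ and a process $p$. There is $s$
with $t-\ell<s\le t$ and $p_s=p$. Since $s-\ell\le t-\ell\le s-1$, the state
$d_p^{\,t-\ell}$ is defined and is an entry of $\rho_s$. So $M_{t-\ell}$ is finite,
and $y_{t-\ell}$ is determined by $t\bmod\ell$ and
$\rho_{t-\ell+1},\ldots,\rho_t$. This also shows:
\begin{equation}\label{eq:record}
R_t\text{ is a function of }t\bmod\ell,\ R_{t-1},\text{ and }\rho_t .
\end{equation}
The record $R_0$ does not depend on $M$.

\smallskip\noindent\emph{States and messages.}
After an event $f$ of level $v$ on process $p$, the state of $p$ will consist of
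\begin{enumerate}
\item[(I1)] the residue $v\bmod2\ell$;
\item[(I2)] the \emph{window} $(d_p^{\,v-\ell},\ldots,d_p^{\,v-1},d)$, where $d$ is
the state of $\D_{N_v}$ after $f$ in its run on $M_v$;
\item[(I3)] the record $R_t$, where $\tau_t$ is the last tick on $p$ up to and
including $f$, or $R_0$ if there is none.
\end{enumerate}
The initial state consists of $0$, a window of initial states, and $R_0$. The
content attached to a send of level $v$ consists of $v\bmod2\ell$, the record of the
sender, and an \emph{inner content}. The latter is the content produced by
$\D_{N_v}$ if the event is a send in $M_v$, and a dummy otherwise.

\smallskip\noindent\emph{Transitions.}
We show how (I1)--(I3) are maintained. Transitions that are not described never
occur and are chosen arbitrarily.

At a local event or a send, the level $v$ and the record do not change. The last
entry of the window is updated by $\D_{N_v}$, which treats a send on $c_{v+1}$ as a
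local event.

Now consider a receive $f$ with $e\lhd f$, and let $u=\lev(e)$, $v=\lev^-(f)$, and
$v'=\lev(f)$. The receiver knows $u$ and $v$ modulo $2\ell$. By
Lemma~\ref{lem:drift}, it therefore knows the integer $u-v$. It also knows
$c_{u+1}$. So it can compute $v'-v$ by~\eqref{eq:level}, and it can tell whether $f$
is a tick by Lemma~\ref{lem:tick}. It then performs three steps.
\begin{enumerate}
\item It updates the residue and shifts the window by $v'-v$ positions, filling the
new positions with initial states. This is correct: if $v'>v$, then $p$ has no
further event of level $v$ and no event of a level strictly between $v$ and $v'$.
\item If $f$ is a tick $\tau_t$, it replaces its record with $R_t$,
using~\eqref{eq:record}. Indeed, $t=v'$, so $\rho_t$ consists of the first $\ell$
entries of the shifted window. Moreover, the message carries $R_{t-1}$. This is
because $e$ lies on $p_{t-1}$ and has level $t-1$, so that the last tick before $e$
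on its process is $\tau_{t-1}$ if $t\ge2$, and there is none if $t=1$.
\item It updates the last entry of the window by $\D_{N_{v'}}$. If $u=v'$, then $f$
is a receive in $M_{v'}$, and the inner content is used. Otherwise, $f$ is a local
event of $M_{v'}$.
\end{enumerate}

\noindent\emph{Output.}
Let $M$ be finite, and let $v_p$ and $T$ be as in Lemma~\ref{lem:drift}. The levels
$v_p$ differ by less than $\ell$. Hence, their residues determine $T\bmod2\ell$ and
all differences $T-v_p$. Process $p_T$ holds $R_T$, which provides
$\val(z_T)=y_{1-\ell}\cdots y_{T-\ell}$. Let $T-\ell<j\le T$. If $j\le v_p$, then
$d_p^j$ is in the window of $p$, since $j>v_p-\ell$. If $j>v_p$, then $d_p^j$ is an
initial state. Thus, the last states also determine $y_{T-\ell+1},\ldots,y_T$. We
let $\out_N$ return $\val(z_T)\,y_{T-\ell+1}\cdots y_T$. This equals
$y_0\cdots y_T$, which is the product along $\lin_N(M)$.

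\medskip\noindent\textbf{Size.}
Let $\W=H$, where we may assume $|H|\ge2$. We count the bits of a state or a
message content. Case~1 needs $\lceil\log|H|\rceil$ bits, and Case~2 adds nothing.
Case~3 multiplies the bound by $O(\ell^2)=O(n^6)$. As it removes a channel, it
occurs at most $n^2$ times along a branch of the recursion. So
$2^{O(n^2\log n)}\log|H|$ bits suffice.
\end{proof}

\subsection{Infinite MSCs}\label{sec:infinite}

The linearization $\lin_N$ does not extend to infinite MSCs, as it may put one
infinite part in front of another. The protocol, however, can be kept.

A pair $(x,y)\in H^2$ is \emph{linked} if $xy=x$ and $yy=y$. A finite or infinite
word over $H$ has \emph{type} $(x,y)$ if this pair is linked and the word can be
written as $u_0u_1u_2\cdots$, with finite and possibly empty \emph{blocks} $u_i$
whose products are $x,y,y,\ldots$ An MSC has type $(x,y)$ if the label sequence of
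one of its linearizations does. We use the same notion for a set of events with the
edges between them.

A finite word with product $x$ has type $(x,1)$. Every infinite word has some type
by Ramsey's theorem, and the infinite words of a given type form an
$\omega$-regular language (cf.\ \cite{PP04}). By McNaughton's theorem \cite{McN66},
each such language is recognized by a deterministic Muller automaton. From now on,
$\W$ is the product of these automata and of $H$. It is an accumulator, and the set
of states it visits infinitely often determines a type of an infinite input word.

\begin{lemma}\label{lem:concat}
Let $E=X'\uplus X''$, with no edge from $X''$ to $X'$. If $X'$ has type $(x',y')$
and $X''$ has type $(x'',y'')$, then $M$ has type $(x'x''\eta,\eta)$, where $\eta$
is the idempotent power of $y'y''$.
\end{lemma}

\begin{proof}
Let $B'_0B'_1\cdots$ and $B''_0B''_1\cdots$ be linearizations of $X'$ and $X''$, cut
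into blocks that witness the two types. As pasts are finite, we can choose
$k_0<k_1<\cdots$ such that every event of $X'$ below an event of $B''_i$ occurs in
$B'_0\cdots B'_{k_i}$. Then
\[ (B'_0\cdots B'_{k_0}B''_0)\,(B'_{k_0+1}\cdots B'_{k_1}B''_1)\,
   (B'_{k_1+1}\cdots B'_{k_2}B''_2)\cdots \]
is a linearization of $M$. The products of the bracketed factors are
$x'x'',y'y'',y'y'',\ldots$ Let $\eta=(y'y'')^m$ with $m\ge1$. Grouping the first
$m+1$ factors, and then $m$ factors at a time, proves the claim.
\end{proof}

\begin{proposition}\label{prop:infinite}
For every network $N$, there is a map from tuples of limits of $\D_N$ to linked
pairs that sends the limits of the run on any MSC $M$ to a type of $M$.
\end{proposition}

\begin{proof}
We follow the induction of Proposition~\ref{prop:finite}. Case~1 holds by the
choice of $\W$, and Case~2 follows from Lemma~\ref{lem:concat}.

In Case~3, the limits reveal whether the levels are bounded. If they are, the
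residue of every process is eventually constant. If they are not, each process has
ticks $\tau_t$ for all $t\ge1$ in some class modulo $\ell$, and so it visits at
least two residues modulo $2\ell$ infinitely often.

Suppose that the levels are bounded, with $v_p$ and $T$ as before. Once $p$ has
reached level $v_p$, only the last entry of its window changes. So the limit of $p$
determines its final residue, its final record, the other entries of its window,
and its limit in the run of $\D_{N_{v_p}}$ on $M_{v_p}$. As in the definition of
$\out_N$, we obtain $\val(z_T)$ and, for $T-\ell<j\le T$, all limits of the run of
$\D_{N_j}$ on $M_j$. By induction, the latter determine a type of $M_j$. The events
of level at most $T-\ell$ form a finite set of type $(\val(z_T),1)$. Adding the
remaining $\ell$ slices one by one, Lemma~\ref{lem:concat} yields a type of $M$.

Suppose that the levels are unbounded. All slices are finite, and concatenating
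their linearizations shows that every type of the word
$y_{1-\ell}\,y_{2-\ell}\cdots$ is a type of $M$. The run of $\W$ on this word is
$z_0z_1\cdots$ Every record $R_t$ is held by some process, and no process holds it
for infinitely many events. Therefore, a state of $\W$ equals $z_t$ for infinitely
many $t$ iff it occurs in the record of some state in the limit of some process. By
the choice of $\W$, the set of these states determines a type.
\end{proof}

\subsection{The Distribution Theorem}

We return to MSCs over $\Sigma$ and solve the problem of Section~\ref{sec:problem}.

\begin{theorem}\label{thm:main}
For every specification $L\subseteq\Gamma^\infty$, there is a deterministic CFM
that accepts every MSC $M$ with $\Lin(M)\subseteq L$ and rejects every MSC $M$ with
$\Lin(M)\cap L=\emptyset$.

If only finite MSCs are considered and $L\cap\Gamma^*$ is recognized by a finite
monoid $H$, then $|H|^{2^{O(n^2\log n)}}$ states and message contents suffice.
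\end{theorem}

\begin{proof}
The statement on finite MSCs follows from Proposition~\ref{prop:finite}: we accept
if the output belongs to the image of $L\cap\Gamma^*$ in $H$.

In general, there is a morphism $h\colon\Gamma^*\to H$ into a finite monoid such
that, for all finite words $u_i,u'_i$ with $h(u_i)=h(u'_i)$,
\[ u_0u_1\cdots\in L\quad\text{iff}\quad u'_0u'_1\cdots\in L . \]
Indeed, B\"uchi's congruence for $L\cap\Gamma^\omega$ has this property for nonempty
words $u_i,u_i'$ \cite{PP04}. It remains to refine it so that it recognizes
$L\cap\Gamma^*$ and separates the empty word from all others.

Call a linked pair $(x,y)$ \emph{positive} if some word $u_0u_1\cdots$ with
$h(u_0)=x$ and $h(u_i)=y$ for $i\ge1$ is in $L$. In that case, all such words are
in $L$. Our CFM runs $\D_N$ on the $h$-images of the actions. It accepts if the type
given by Proposition~\ref{prop:infinite} is positive. So it accepts $M$ iff the
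linearization that witnesses this type has its action sequence in $L$.
\end{proof}

\paragraph{The Classical Theorems.}
A complete MSC is determined by the action sequence of any of its linearizations.
Thus, if $K$ is a set of complete MSCs and $L=\bigcup_{M\in K}\Lin(M)$ is regular,
then our CFM accepts exactly the complete MSCs in $K$. This is the theorem of
\cite{MNS00,HMNST05}. The same argument applies to infinite MSCs without unmatched
sends, as in \cite{Kuske03}.

Zielonka's theorem is obtained as follows. Replace each synchronous action $a$ with
a small MSC in which all other participants send to a fixed coordinator, who
receives these messages, performs a local event labeled $a$, and replies. Erasing
the communication maps every linearization of the resulting MSC to a linearization
of the original trace. On the small MSC for $a$, a protocol transforms the states of
the participants by a fixed function. These functions form a deterministic
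asynchronous automaton.

\paragraph{The Role of Gossip.}
The protocol works on every finite downward-closed set of events. Hence, at any
consistent snapshot, the local states alone determine the verdict so far. One may
ask for more, namely that each event $e$ know the verdict on $\past e$. No protocol
achieves this in general. For the specifications ``the last event of $p$ has label
$a$'', it would amount to deterministic gossip, which is impossible for $n\ge3$ and
$|\Sigma|\ge2$ \cite{BFG-gossip}. But gossip is the only obstacle.

\begin{corollary}\label{cor:online}
For every specification $L$, there is a CFM over $\Sigma\times\{0,1\}$ that, for
every complete MSC $M$ over $\Sigma$, accepts exactly one extension of $M$ by a
labeling $\xi\colon E\to\{0,1\}$. It satisfies $\xi(e)=1$ if
$\Lin(\past e)\subseteq L$, and $\xi(e)=0$ if $\Lin(\past e)\cap L=\emptyset$.
\end{corollary}

\begin{proof}
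We use the gossip theorem of \cite{BFG-gossip}: for every label alphabet, some CFM
recognizes the complete MSCs in which each event $e$ is annotated, for each process
$p$, with the label of the last event of $p$ strictly below $e$ (or with $\bot$ if
there is none). Label every event with the state reached there by the CFM of
Theorem~\ref{thm:main}, and apply the gossip theorem to these labels. The label and
the annotation of $e$ determine the last states of the run on $\past e$. We require
$\xi(e)=1$ iff this tuple is accepting, and project away the auxiliary labels.
\end{proof}

\section{Specifications with Access to the Channels}\label{sec:queue}

A finite automaton cannot match a receive with its send when channels are unbounded.
It is therefore natural to give the sequential observer the same queues as a CFM.
In this section, all MSCs are complete.

A \emph{queue automaton} $\B$ is a deterministic finite automaton over $\Gamma$
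equipped with one queue per channel. When it reads a send, it appends to the queue
of that channel a symbol from a finite set, determined by its state and the action.
When it reads a receive, it removes the oldest symbol from the queue, and its next
state may depend on that symbol. We call $\B$ \emph{invariant} if, for every
complete MSC, it accepts either all linearizations or none. It then defines a set
$L(\B)$ of MSCs. Every deterministic CFM is an invariant queue automaton, whose
states are the tuples of local states. The converse would be the strongest form of
Zielonka's theorem in this setting.

\begin{theorem}\label{thm:queue}
The following hold:
\begin{enumerate}
\item For every invariant queue automaton $\B$, some CFM recognizes $L(\B)$.
\item If $n\le2$, this CFM can be chosen to be deterministic.
\item If $n\ge3$ and $|\Sigma|\ge4$, there is an invariant queue automaton $\B$ such
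that no deterministic CFM recognizes $L(\B)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of 1.\ and 2.]
For 1., the CFM guesses a queue symbol at every send and receive, and it checks that
the two ends of each message agree. On words enriched with these guesses, a finite
automaton can simulate $\B$. It uses the guesses at receives and rejects if a guess
at a send is not the symbol that $\B$ writes. We evaluate this automaton by
Proposition~\ref{prop:finite}. Since $\lin_N(M)$ does not depend on the guesses,
some guess leads to acceptance iff $\B$ accepts $\lin_N(M)$.

For 2., the case $n=1$ is trivial, so let $P=\{p,q\}$. List the events of $p$ in
order. Immediately before each receive, insert the events of $q$ up to the matching
send that are not yet listed. Append the remaining events of $q$. By acyclicity,
this is a linearization, and we simulate $\B$ on it. Process $p$ stores the state of
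$\B$ after its current event and sends the symbols that $\B$ writes. Process $q$
stores the map on the states of $\B$ induced by its events since its last send. It
can do so because it receives the true symbols. At a send, it transmits the map
that yields the state after the send and the symbol written, and it resets its own
map to the identity. Process $p$ applies the transmitted map before it simulates
its receive. At the end, the map of $q$ is applied to the state held by $p$.
\end{proof}

The idea for 3.\ is a race between two processes that each hold one bit. In any
linearization, one of them comes second, and the queue automaton can let that
process act on both bits. In a CFM, neither knows the other bit in time.

\paragraph{The Language.}
Let $p,q,r$ be three processes. A label consists of a \emph{bit} and a flag that
tells whether the event is \emph{marked}. A complete MSC is \emph{well formed} if
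the following hold:
\begin{itemize}
\item The events of $p$ form a sequence of \emph{rounds} of shape
$\snd q(\rcv r\snd r)^+\,\rcv q$. Each pair $\rcv r\snd r$ is a \emph{cell}. Both
events of the last cell of a round are marked, and those of the other cells are
not. The same holds for $q$, with $p$ and $q$ exchanged.
\item The events of $r$ form a word in
$(\snd p\snd q)^+\,(\rcv p\snd p+\rcv q\snd q)^*\,(\rcv p\rcv q)^+$. Its three parts
are called \emph{setup}, \emph{relay}, and \emph{test}. In each of the displayed
pairs, the two flags agree. The last pair of the setup is marked.
\item The flags at the two ends of each message to or from $r$ agree, and no other
process has events.
\end{itemize}
These are regular conditions on single processes and equality tests along messages.
So a deterministic CFM recognizes the well-formed MSCs.

Consider a well-formed MSC. Let $\mu$ be the sequence of flags of the setup pairs,
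and let $m=|\mu|$. Cut $\mu$ after each mark, and let $w_1,\ldots,w_k$ be the lengths
of the pieces. By FIFO, the first $m$ cells of $p$ receive from the setup, the
output of cell $i$ is relayed to cell $i+m$ if the latter exists, and the test reads
the outputs of the last $m$ cells. So the flags of the cells of $p$ form a prefix of
$\mu^\omega$. The same holds for $q$. Moreover, $p$ and $q$ have equally many
rounds, as they exchange one message in each direction per round.

It follows that, for $1\le j\le k$ and $i\equiv j\pmod k$, round $i$ has $w_j$ cells
on both processes. We say that it works on \emph{counter} $j$. Its output is relayed
to round $i+k$, except for the last $k$ rounds, whose outputs on $p$ and on $q$ are
read by the test in lockstep.

Let $x_i$ and $y_i$ be the bits of the first events of round $i$ on $p$ and on $q$.
Let $z_j$ be the number spelled, least significant bit first, by the $w_j$ events
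${?}q$ of the test that belong to counter $j$. We let $K$ be the set of well-formed
MSCs such that
\[ \sum_{i\equiv j\ (\mathrm{mod}\ k)}x_iy_i\;\equiv\;z_j\pmod{2^{w_j}}
   \qquad\text{for all }1\le j\le k . \]

\begin{lemma}\label{lem:upper}
There is an invariant queue automaton $\B$ with $L(\B)=K$.
\end{lemma}

\begin{proof}
The automaton simulates the deterministic CFM for well-formedness. In addition, it
stores one bit in each message to or from $r$, so that $p$ and $q$ each have a
binary copy of every counter. The setup writes zeros, and the relay copies bits.

The automaton also has a register, initially empty, and one carry bit for each of
$p$ and $q$. At the first event of a round, it proceeds as follows. If the register
is empty, it stores the bit of the event there and sets the carry of the current
process to $0$. Otherwise, it sets that carry to the product of the two bits and
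empties the register. The cells of the round then add the carry to the counter they
read, least significant bit first, and discard the overflow. The test adds the two
copies of each counter $j$ modulo $2^{w_j}$ and compares the result with $z_j$.

In a well-formed MSC, the two first events of round $i$ are in the past of the two
first events of round $i+1$. So, in every linearization, the register pairs $x_i$
with $y_i$. One process adds $x_iy_i$ to its copy, and the other adds $0$. The sum of
the two copies is thus independent of the linearization, and $\B$ accepts iff the
MSC is in $K$.
\end{proof}

\begin{lemma}\label{lem:lower}
No deterministic CFM recognizes $K$.
\end{lemma}

\begin{proof}
Suppose that one does. Let $C=|S_r|$, choose $w$ with $2^w>C$, and let
$T=C\cdot|\Msg|^w$. A \emph{column} is a triple $\beta=(x,y,z)$ with
$x,y\in\{0,1\}^T$ and $0\le z<2^w$. It is \emph{good} if
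$\sum_t x_ty_t\equiv z\pmod{2^w}$, and \emph{bad} otherwise.

For columns $\beta_1,\ldots,\beta_k$, we define a well-formed MSC
$M(\beta_1\ldots\beta_k)$ with $k$ counters of length $w$. Processes $p$ and $q$
perform $T$ \emph{passes} of $k$ rounds each. If $\beta_j=(x,y,z)$, then the $j$-th
round of pass $t$ starts with bit $x_t$ on $p$ and with bit $y_t$ on $q$, and
counter $j$ is tested against $z$. Between setup and test, $r$ does the following
for $t=1,\ldots,T-1$: it relays all $kw$ messages of pass $t$ of $p$, and then all
$kw$ messages of pass $t$ of $q$. All unspecified bits are $0$, and all unspecified
flags are unmarked. The events can be scheduled pass by pass, so this is an MSC. It
is in $K$ iff all columns are good.

Divide the processes into \emph{tracks}: the $T$ passes of $p$, the $T$ passes of
$q$, the setup, the $2(T-1)$ relay sequences, and the test. Each track consists of
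$k$ consecutive \emph{segments}, one per counter. Every message joins two segments of
the same counter. A \emph{boundary} assigns to each track a state of its process.
Suppose that the segments of a counter with column $\beta$ are entered in the states
of a boundary $\sigma$. By determinism, they are left in the states of a boundary
$\Phi(\sigma,\beta)$. The function $\Phi$ is defined for all $\sigma$, and it depends
neither on the counter nor on $k$.

Let $\sigma_0$ be a boundary and $\sigma_j=\Phi(\sigma_{j-1},\beta_j)$. This sequence
describes the run on $M(\beta_1\ldots\beta_k)$ iff $\sigma_0$ assigns the initial
state to the first track of each process and, to every other track, the state that
$\sigma_k$ assigns to the preceding track of the same process. Acceptance then
depends only on $\sigma_k$.

\smallskip\noindent\emph{Claim.} For every boundary $\sigma$, there are a good
column $\beta_\sigma$ and a bad column $\beta'_\sigma$ such that
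$\Phi(\sigma,\beta_\sigma)=\Phi(\sigma,\beta'_\sigma)$.

\smallskip
Fix $\sigma$ and consider the segments of one counter. The events at which $p$ and
$q$ receive from each other are the last ones of their segments, and $r$ relays for
$p$ and for $q$ in different tracks. Hence, the $w$ contents that $p$ sends to $r$ in
pass $T$ depend only on $x$, and those sent by $q$ depend only on $y$. The number
$z$ affects only the state at the end of the test segment.

Let $x^i=1^i0^{T-i}$ for $0\le i\le T$. As $T+1>C\cdot|\Msg|^w$, there are
$i_0<\cdots<i_C$ such that $x^{i_0},\ldots,x^{i_C}$ all yield the same $w$ contents
in pass $T$. Let $y$ have ones exactly at positions $i_1,\ldots,i_C$. Then
$\sum_t x^{i_s}_ty_t=s$ for $0\le s\le C$. The state at the end of the test segment
for the column $(x^{i_s},y,z)$ does not depend on $s$. Call it $g(z)$. Since $r$ has
$C$ states, there are distinct $z,z'\in\{0,\ldots,C\}$ with $g(z)=g(z')$. The columns
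$\beta_\sigma=(x^{i_z},y,z)$ and $\beta'_\sigma=(x^{i_z},y,z')$ prove the claim.

\smallskip
Now let $\sigma^1,\ldots,\sigma^k$ enumerate all boundaries. For $j=1,\ldots,k$, let
$\beta_j=\beta_\sigma$, where $\sigma$ is the boundary obtained from $\sigma^j$ by
applying $\Phi$ with $\beta_1,\ldots,\beta_{j-1}$ in turn. All these columns are
good, so $M(\beta_1\ldots\beta_k)$ is accepted. Let $\sigma_0,\ldots,\sigma_k$
describe its run. We have $\sigma_0=\sigma^j$ for some $j$, and therefore
$\beta_j=\beta_{\sigma_{j-1}}$. Replacing $\beta_j$ with $\beta'_{\sigma_{j-1}}$
leaves the sequence $\sigma_0,\ldots,\sigma_k$ unchanged. So the CFM accepts an MSC
with a bad column, a contradiction.
\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:queue}(3).

\section{Conclusion}\label{sec:concl}

Deterministic distribution of finite-state specifications requires neither bounded
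channels nor gossip. Gossip is needed only if processes have to know the verdict on
their own past, and the theorem fails from three processes on if the specification
can use the channels as memory.

Two questions remain. Our protocol has polynomially many states in the size of the
monoid, but doubly exponentially many in the number of processes. We do not know
whether a single exponential suffices, as it does for synchronous communication
\cite{GGMW10}. Second, the automaton of Lemma~\ref{lem:upper} writes symbols that
depend on the linearization, although its verdict does not. We do not know whether a
queue automaton can be distributed deterministically when these symbols are
invariant, too.

\end{document}
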